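\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathsf{LL}}
\DeclareMathOperator{\sing}{\mathsf{Sing}}

\begin{document}

\title[Binomial representatives are not context-free]{A short proof that binomial representatives are not context-free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-binomial equivalence identifies finite words having the same multiset of scattered subwords of length at most $k$. Lejeune, Rigo and Rosenfeld proved that, for $k\ge 2$ and over at least three letters, neither the lexicographically least elements of the classes nor the words that are alone in their class form a context-free language. We give a short proof of this theorem. Singletons are built one letter at a time, and Parikh's theorem then yields a contradiction by counting. The argument also applies to multiple context-free languages.
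\end{abstract}

\maketitle

\smallskip
\noindent \textbf{68R15, 68Q45, 05A05}

\section{Introduction}

Let $\Sigma=\{1,\ldots,m\}$, and order $\Sigma^*$ lexicographically. We write $|u|$ for the length of a word $u$, $|u|_a$ for the number of letters $a$ in $u$, and $\Psi(u)=(|u|_1,\ldots,|u|_m)$ for its {\em Parikh vector}. Two languages are attached to an equivalence relation $\sim$ on $\Sigma^*$:
\begin{align*}
\LL(\sim,\Sigma)&=\{w\in\Sigma^*\mid u\sim w \text{ implies } w\le u\},\\
\sing(\sim,\Sigma)&=\{w\in\Sigma^*\mid u\sim w \text{ implies } w=u\}.
\end{align*}
The words of the second one are the {\em $\sim$-singletons}. For the $k$-abelian equivalence, which compares the numbers of occurrences of factors of length at most $k$, both languages are regular \cite{CKPW}. We are concerned with the analogue for scattered subwords, studied by Rigo and Salimov \cite{RS}.

\begin{Definition}
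The number of occurrences of $x$ as a subsequence of $u$ is written $\binom{u}{x}$. For $k\ge1$, the {\em $k$-binomial equivalence} is defined by $u\sim_k v$ if and only if $\binom{u}{x}=\binom{v}{x}$ whenever $|x|\le k$.
\end{Definition}

For $k=m=2$, the two languages are again regular; see \cite[Section~2]{LRR}, which builds on a theorem of Foss\'e and Richomme \cite{FR}. The main result of Lejeune, Rigo and Rosenfeld \cite{LRR} is that a third letter changes the picture.

\begin{Theorem}\label{thm:LRR}
If $m\ge3$ and $k\ge2$, then neither $\LL(\sim_k,\Sigma)$ nor $\sing(\sim_k,\Sigma)$ is context-free.
\end{Theorem}

The only earlier proof that we know is the one in \cite[Section~5]{LRR}. It uses words $1^{p}2^{s_{n-1}}3^{s_{n-2}}1^{s_{n-3}}\cdots$, where the sequence $(s_n)$ obeys three arithmetic conditions. To show that such a word is a singleton, a competing word is cut at a carefully chosen position inside the range of the second block, and three separate estimates determine the Parikh vector of the resulting prefix. A second argument shows that these words do not form a bounded language. The proof ends with the theorem that context-free languages of polynomial growth are bounded (see \cite{GS,BG}).

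From \cite{LRR} we keep the polynomial bound on the number of classes, the cyclic shape of the words, and the idea of an induction on three inequalities that are permuted by a cyclic renaming of the letters. We change two things. First, our induction step removes a single letter, namely the first $1$ of the competing word. No cutting position or special sequence is needed, and each exponent can be {\em any} integer that is large compared with the following ones. Second, this freedom makes boundedness unnecessary: the exponent vectors avoid any finite family of hyperplanes, so Parikh's theorem produces too many words. Counting words through semilinear sets of exponents is a standard technique; see, for instance, \cite{DIV}.

In Section~\ref{sec:growth}, we bound the number of classes. In Section~\ref{sec:ncf}, we prove Theorem~\ref{thm:LRR}, using from the literature only Parikh's theorem and two textbook closure properties.

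\section{Growth order}\label{sec:growth}

The following crude estimate, essentially that of \cite[Section~4]{LRR}, is enough for us. Much better exponents are known \cite{NP}.

\begin{Lemma}\label{lem:growth}
Let $d=k(m+m^2+\cdots+m^k)$. For every $N\ge1$, the words of length at most $N$ fall into at most $(N+1)^d$ classes of $\sim_k$.
\end{Lemma}

\begin{proof}
The class of $u$ is determined by the $m+\cdots+m^k$ integers $\binom{u}{x}$ with $1\le|x|\le k$. If $|u|\le N$, each of them lies between $0$ and $N^k$, so it takes at most $(N+1)^k$ values.
\end{proof}

\section{Non context-freeness}\label{sec:ncf}

From now on, $m\ge3$ and $k\ge2$. Context-free languages are closed under inverse morphisms and under intersection with regular languages \cite[Section~6.2]{HU}. We also need Parikh's theorem \cite{Parikh}.

\begin{Theorem}[Parikh]\label{thm:parikh}
If $K$ is a context-free language over $n$ letters, then $\Psi(K)$ is semilinear, i.e., a finite union of sets $v+\N p_1+\cdots+\N p_r$ with $r\ge0$ and $v,p_1,\ldots,p_r\in\N^n$.
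\end{Theorem}

\begin{Definition}
Let $c_1,c_2,c_3,c_4,\ldots$ be the periodic sequence $1,2,3,1,\ldots$. For a vector $e=(e_1,\ldots,e_n)$ of positive integers, put
$$\rho(e)=c_1^{e_1}c_2^{e_2}\cdots c_n^{e_n}.$$
For a language $L\subseteq\Sigma^*$, put $E_n(L)=\{e\in\N_{>0}^n\mid\rho(e)\in L\}$.
\end{Definition}

Since $c_i\ne c_{i+1}$, the map $\rho$ is injective. By a {\em hyperplane} we mean an affine hyperplane of $\R^n$. Section~\ref{ss:sing} shows that finitely many hyperplanes never contain all the exponent vectors of singletons. Section~\ref{ss:semi} shows that, for large $n$, they do contain $E_n(L)$ when $L$ is context-free of polynomial growth. Together these facts give the following statement. It contains Theorem~\ref{thm:LRR}, as well as its extension to arbitrary systems of representatives noted in \cite{LRR}.

\begin{Theorem}\label{thm:main}
Let $L\subseteq\Sigma^*$ contain $\sing(\sim_k,\Sigma)$ and at most one word of each class of $\sim_k$. Then $L$ is not context-free.
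\end{Theorem}

\begin{proof}
Suppose that $L$ is context-free. By Lemma~\ref{lem:growth}, it has at most $(N+1)^d$ words of length at most $N$. Take $n=d+1$. By Lemma~\ref{lem:semi}, finitely many hyperplanes cover $E_n(L)$. By Proposition~\ref{prop:sing}, there is a vector $e\in\N_{>0}^n$ outside these hyperplanes such that $\rho(e)$ is a $\sim_k$-singleton. But then $\rho(e)\in L$, that is, $e\in E_n(L)$, a contradiction.
\end{proof}

\subsection{A family of singletons}\label{ss:sing}

For $w\in\{1,2,3\}^*$, let
$$I(w)=\left(\binom{w}{21},\binom{w}{32},\binom{w}{13}\right).$$
We compare triples componentwise. The next property is, in an equivalent form, the one established in \cite{LRR} for the words considered there.

\begin{Definition}
A word $w\in\{1,2,3\}^*$ is {\em rigid} if the only word $u$ with $\Psi(u)=\Psi(w)$ and $I(u)\le I(w)$ is $w$ itself.
\end{Definition}

A rigid word $w$ is a $\sim_k$-singleton of $\Sigma^*$, because $u\sim_k w$ implies $\Psi(u)=\Psi(w)$ and $I(u)=I(w)$. Powers of a letter are rigid. The renaming $1\mapsto2\mapsto3\mapsto1$ permutes the three words $21$, $32$, $13$, so it preserves rigidity.

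\begin{Lemma}\label{lem:step}
Let $z\in\{1,2,3\}^*$ and $b\ge(|z|+1)^3$. If $2^bz$ is rigid, then so is $1^a2^bz$ for every $a\ge0$.
\end{Lemma}

\begin{proof}
By induction on $a$, it suffices to show that if $w=1^a2^bz$ is rigid, then so is $1w$. Let $\Psi(u)=\Psi(1w)$ and $I(u)\le I(1w)$. Write $u=x1y$, where $x$ contains no $1$.

Suppose that $x$ contains a $3$, and put $r=|z|_1$. In $u$, every $2$ of $y$ comes after this $3$, and every $2$ of $x$ comes before all the letters $1$, of which there are at least $r+1$. In $1w$, every occurrence of $32$ lies inside $z$, and only the $r$ letters $1$ of $z$ come after a $2$. Hence
\begin{gather*}
|y|_2\le\binom{u}{32}\le\binom{1w}{32}\le|z|^2,\\
(r+1)\,|x|_2\le\binom{u}{21}\le\binom{1w}{21}\le r\,|1w|_2=r\,(|x|_2+|y|_2).
\end{gather*}
The second line gives $|x|_2\le r|y|_2$. Thus $b\le|x|_2+|y|_2\le|z|^3+|z|^2$, contrary to the hypothesis on $b$.

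Therefore $x=2^j$ for some $j\ge0$. Counting the occurrences that use the first $1$ of $u$, and the first $1$ of $1w$, we get
$$I(u)=I(xy)+(j,0,|w|_3)\quad\text{and}\quad I(1w)=I(w)+(0,0,|w|_3).$$
So $I(xy)+(j,0,0)\le I(w)$. Since $\Psi(xy)=\Psi(w)$ and $w$ is rigid, this forces $xy=w$, and then $j=0$. Thus $u=1w$.
\end{proof}

\begin{Proposition}\label{prop:sing}
Let $n\ge1$. For every finite family of hyperplanes of $\R^n$, there is a vector $e\in\N_{>0}^n$ lying on none of them such that $\rho(e)$ is rigid, and hence a $\sim_k$-singleton.
\end{Proposition}

\begin{proof}
We choose $e_n,e_{n-1},\ldots,e_1$ in this order, subject to
$$e_i\ge(1+e_{i+1}+\cdots+e_n)^3.$$
Each hyperplane has an equation $\alpha_iX_i+\cdots+\alpha_nX_n=\beta$ with $\alpha_i\ne0$, for some $i$. Once $e_{i+1},\ldots,e_n$ are fixed, we avoid this hyperplane by excluding at most one value of $e_i$. Only finitely many values are excluded at each stage, so we can avoid all the hyperplanes.

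Let $w_i=c_i^{e_i}\cdots c_n^{e_n}$, and let $w_{n+1}$ be the empty word. The word $w_n$ is rigid. Suppose that $w_{i+1}$ is rigid, where $1\le i<n$. Rename the letters cyclically so that $c_i=1$ and $c_{i+1}=2$. Lemma~\ref{lem:step}, with $a=e_i$, $b=e_{i+1}$ and $z=w_{i+2}$, shows that $w_i$ is rigid. So $w_1=\rho(e)$ is rigid.
\end{proof}

\subsection{Semilinearity}\label{ss:semi}

\begin{Lemma}\label{lem:semi}
Let $L\subseteq\Sigma^*$ be a context-free language with at most $(N+1)^d$ words of length at most $N$, for every $N\ge1$. If $n>d$, then $E_n(L)$ is contained in a finite union of hyperplanes.
\end{Lemma}

\begin{proof}
Let $h:\{1,\ldots,n\}^*\to\Sigma^*$ be the morphism $i\mapsto c_i$. The language $K=h^{-1}(L)\cap1^+2^+\cdots n^+$ is context-free, and $\Psi(K)=E_n(L)$. By Theorem~\ref{thm:parikh}, $E_n(L)$ is a finite union of sets $v+\N p_1+\cdots+\N p_r$.

Suppose that one of these sets lies in no hyperplane. Then $n$ of its vectors $p_j$, say $p_1,\ldots,p_n$, are linearly independent. For every $t\ge1$, the vectors
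$$v+\lambda_1p_1+\cdots+\lambda_np_n,\qquad\lambda_1,\ldots,\lambda_n\in\{1,\ldots,t\},$$
are therefore distinct. Their images under $\rho$ are $t^n$ distinct words of $L$ of length $O(t)$. Hence $t^n=O(t^d)$, which contradicts $n>d$.
\end{proof}

\section{Conclusions}

Context-freeness was used only in the first paragraph of the proof of Lemma~\ref{lem:semi}. Consequently, the language $L$ of Theorem~\ref{thm:main} belongs to no class that is closed under inverse morphisms and under intersection with regular languages, and whose members have semilinear Parikh images. The multiple context-free languages form such a class (see \cite{SMFK,GKS}). So, for $m\ge3$ and $k\ge2$, neither $\LL(\sim_k,\Sigma)$ nor $\sing(\sim_k,\Sigma)$ is multiple context-free.

Our construction needs three letters. It does not address the case $m=2$, $k\ge3$, which lies outside Theorem~\ref{thm:LRR} and is raised as a question in \cite{LRR}.

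\end{document}
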